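# Sharp uniqueness thresholds for TDOA self-calibration with unknown sensors, sources and clocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the recovery of $m$ receivers and $n$ sources from arrival times alone, when no position and no emission time is known. The self-calibration literature decides solvability by comparing the number of measurements with the number of unknowns. We prove that this rule is exact in the plane and in space, both for synchronized and for unsynchronized receivers: every generic configuration is determined up to congruence if and only if the measurements strictly outnumber the unknowns. In space this means $(m-4)(n-3)>6$ and $(m-4)(n-4)>9$, respectively. At equality there is an open set of ambiguous real configurations. We also treat partial synchronization and arbitrary measurement graphs. In every dimension, a network that stays locally identifiable after the loss of any one node is globally identifiable. In all the identifiable cases the recovery is stable against small measurement errors.

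## 1. Introduction

Localization from Time Differences Of Arrival (TDOAs) usually presupposes sensors that have known positions and share a clock. Under this assumption uniqueness is well understood. Compagnoni, Notari, Antonacci and Sarti [1] described the TDOA map of three sensors in the plane, including the open regions on which it is two-to-one. Boutin and Kemper [2] showed that $d+2$ generic sensors determine almost every source in $\mathbb R^d$.

The analysis in [1] was meant as preparation for problems with more sensors, uncertain sensor positions and missing synchronization. These three difficulties meet in *self-calibration*. Here $m$ receivers record $n$ events, and all positions and emission times must be inferred from the $mn$ arrival times. The receiver clocks may be unknown too. Many methods have been proposed, including far-field factorization [3], rank constraints [4, 5], homotopy continuation [6] and semidefinite relaxation [7].

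The first question about such a problem is whether the data determine the answer. The methods of [4, 5] give constructive solutions for certain sizes. In general, solvability is decided by counting equations and unknowns [6, 7], and overdetermined problems are taken to have a unique solution [6]. We know of no proof of this. Cros, Prieur, Amblard and Da Rocha [8] characterized *local* identifiability for networks with unknown clocks, and left the global question open.

A count is not enough in general. With exact distances, five receivers and five sources in space give 25 equations for 24 unknowns, yet a generic configuration is not determined [9]. For arrival times the rule fails in $\mathbb R^5$, and it can fail in the plane under partial synchronization (Remark 5.2).

In this manuscript we prove that the rule is exact for the two standard models in the plane and in space. The outcome is the following.

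| | receivers | identifiable if and only if | smallest pairs $(m,n)$ |
|---|---|---|---|
| $\mathbb R^2$ | synchronized | $(m-3)(n-2)>3$ | $(4,6),(5,4),(7,3)$ |
| $\mathbb R^2$ | unsynchronized | $(m-3)(n-3)>5$ | $(4,9),(5,6)$ and transposes |
| $\mathbb R^3$ | synchronized | $(m-4)(n-3)>6$ | $(5,10),(6,7),(7,6),(8,5),(11,4)$ |
| $\mathbb R^3$ | unsynchronized | $(m-4)(n-4)>9$ | $(5,14),(6,9),(7,8)$ and transposes |

We also give a sufficient condition for global identifiability that applies to every measurement graph, every synchronization pattern and every dimension.

Our starting point is that the image of a TDOA map determines the sensors and their clocks. The reason is that its asymptotes form copies of the far-field ellipse of [1]. This settles every overdetermined problem from which one node can be removed without losing local identifiability. Up to symmetry three problems remain, among them the planar case of five receivers and four sources singled out in [6]. For these we show that a second solution would force a differential identity on the first solution alone. We refute the identity by placing the nodes on an ellipsoid and changing the sign of one range.

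Several ingredients are borrowed. The separation of clocks from positions through independent square roots comes from [8]. The comparison of two solutions at a generic point follows Connelly [9]. The removal of one node follows Tanigawa's treatment of distance data [11]. The role of quadrics in bipartite frameworks is due to Bolker and Roth [10]. Deducing uniqueness from a second-order condition is in the spirit of [14].

Section 2 defines the model and states the main theorems. Section 3 contains the local analysis and the ambiguity of the minimal problems. Section 4 studies the image of a TDOA map and treats arbitrary networks. Section 5 solves the calibration problem in the general case, and Section 6 solves the three special cases. Section 7 deals with noise, and Section 8 lists what remains open.

## 2. From arrival times to a mathematical model

Let $d\ge2$ and $\mu=\binom{d+1}{2}$. The propagation speed is $1$.

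**Definition 2.1.** A *network* is a simple graph $G=(V,E)$ with $|V|\ge d$, an orientation of its edges, and a partition of $V$ into $\gamma$ *clock groups*. A *configuration* $z=(p,b)$ assigns a position $p_v\in\mathbb R^d$ to each node and an offset to each group. We write $b_v$ for the offset of the group of $v$. The *arrival map* $t$ has one component for each edge $u\to v$:
$$t_{uv}(z)=|p_u-p_v|+b_v-b_u .$$

Two configurations are *congruent* if they differ by an isometry and a common shift of the offsets. The numbers of measurements and of unknowns are
$$M=|E|,\qquad N=d|V|-\mu+\gamma-1 .$$

Choose $d$ nodes $v_1,\dots,v_d$ and one group. A configuration is in *normal form* if $p_{v_i}\in\operatorname{span}(e_1,\dots,e_{i-1})$ for each $i$ and the chosen group has offset zero. The normal forms make up a vector space $S$ of dimension $N$, and every configuration is congruent to one of them.

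A configuration is *generic* if it is congruent to one whose coordinates are algebraically independent over $\mathbb Q$. Equivalently, the $N$ coordinates of a normal form are algebraically independent. Almost every configuration is generic, and a generic configuration has finitely many normal forms.

**Definition 2.2.** A network is *locally identifiable* if $dt$ has rank $N$ at generic configurations. It is *identifiable* if, for every generic $z$, every configuration $z'$ with $t(z')=t(z)$ is congruent to $z$.

No genericity is assumed for $z'$.

**Definition 2.3.** The *calibration problem* of size $(m,n)$ is the complete bipartite network $K_{m,n}$, with edges directed from $n$ sources to $m$ receivers. Each source is a clock group by itself, which models its unknown emission time. The receivers are divided into $c$ groups. They are *synchronized* if $c=1$ and *unsynchronized* if $c=m$.

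For this problem
$$M-N=(m-d-1)(n-d)-\mu-(c-1). \tag{1}$$

**Theorem 2.4.** *Consider a calibration problem with $d\in\{2,3\}$, $m,n\ge2$, and any division of the receivers into $c$ groups.*

1. *If $M<N$, every generic configuration shares its data with a continuum of non-congruent configurations.*
2. *If $M\ge N$, the problem is locally identifiable.*
3. *If $M=N$, there is a non-empty open set of configurations each of which shares its data with a non-congruent one.*
4. *If $M\ge N$ still holds after one source is removed, the problem is identifiable.*
5. *If $c=1$ or $c=m$, the problem is identifiable if and only if $M>N$.*

**Theorem 2.5.** *Let $d\ge 2$ and let $G$ be any network with at least $d+2$ nodes. If $G-v$ is locally identifiable for every node $v$, then $G$ is identifiable.*

The following standard argument lets us study a second solution by calculus.

**Lemma 2.6.** *Let $G$ be locally identifiable, let $z\in S$ be generic, and let $z'\in S$ satisfy $t(z')=t(z)$. Then $z'$ is generic. Moreover, there is an analytic diffeomorphism $\Psi$ from a neighbourhood of $z$ onto a neighbourhood of $z'$ with $\Psi(z)=z'$ and $t\circ\Psi=t$.*

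*Proof.* The map $t$ is algebraic over $\mathbb Q$ and has rank $N$ at $z$. Hence the coordinates of $t(z)$ generate a field of transcendence degree $N$. They are algebraic over the coordinates of $z'$, so $z'$ is generic and $t$ is an immersion there too.

The Zariski closure $Y$ of $t(S)$ is defined over $\mathbb Q$ and has dimension $N$. Its singular locus has smaller dimension and so does not contain $t(z)$. Near $t(z)$ the real points of $Y$ therefore form an $N$-manifold, and $t$ is a local diffeomorphism onto it at both $z$ and $z'$. $\square$

## 3. Local analysis of the arrival map

### 3.1. Separating positions from clocks

For an edge $e=u\to v$, put $\ell_e=|p_u-p_v|$ and
$$R_e=(p_u-p_v)\cdot(dp_u-dp_v),\qquad I_e=db_v-db_u,\qquad J_e=R_e+\ell_eI_e=\ell_e\,dt_e .$$

The forms $R_e$ are the rows of the usual rigidity matrix. The graph is *rigid* in $\mathbb R^d$ if they have generic rank $d|V|-\mu$. The *clock graph* is obtained by identifying the nodes of each group. A set of forms $I_e$ is independent exactly when its edges form a forest in the clock graph.

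We also use complex positions, with $|x|^2$ denoting the bilinear square $x\cdot x$. A *signed configuration* consists of complex positions and a non-zero square root $\ell_e$ of $|p_u-p_v|^2$ for each edge. The forms $J_e$ make sense there. A *general* point of a variety is a point outside a suitable proper subvariety.

The next lemma is the argument of [8], carried out on a subvariety.

**Lemma 3.1.** *Let $X\subset(\mathbb C^d)^V$ be irreducible. Suppose that no non-empty product of distinct functions $\ell_e^2$ is a square in $\mathbb C(X)$. Then the variety $\hat X$ of signed configurations over $X$ is irreducible.*

*Suppose also that $B,T\subset E$ are disjoint, that the forms $R_e$, $e\in B$, are independent at a general point of $X$, and that $T$ is a forest in the clock graph. Then the forms $J_e$, $e\in B\cup T$, are independent at a general point of $\hat X$.*

*Proof.* By Kummer theory, the $2^{|E|}$ products of distinct $\ell_e$ are linearly independent over $\mathbb C(X)$. This gives irreducibility.

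Choose $|B|$ position columns on which the rows $R_e$, $e\in B$, have a non-zero minor. Choose $|T|$ clock columns in the same way for the rows $I_e$, $e\in T$. The corresponding minor of $J$ has the Laplace expansion
$$\sum_{T'\subset B\cup T,\ |T'|=|T|}\pm\det R_{(B\cup T)\setminus T'}\,\det I_{T'}\prod_{e\in T'}\ell_e .$$
The term $T'=T$ is non-zero, and different terms cannot cancel. $\square$

The hypothesis holds for $X=(\mathbb C^d)^V$, since the polynomials $\ell_e^2$ are square-free and pairwise coprime. Together with the Laplace expansion of a non-zero $N\times N$ minor, this gives the criterion of [8] for arbitrary clock groups.

**Corollary 3.2.** *A network is locally identifiable if and only if it contains a rigid spanning subgraph and, edge-disjoint from it, a spanning tree of the clock graph.*

### 3.2. Nodes on confocal ellipsoids

Fix a diagonal matrix $A$ with distinct positive rational entries. For $h\ge0$ put $A_h=(A^2+hI)^{1/2}$, and let $\mathcal E_h$ be the image of the unit sphere under $A_h$. We use the same symbol for its complexification. Let $X_h$ be the variety of positions with all receivers on $\mathcal E_0$ and all sources on $\mathcal E_h$. Its real points are Zariski dense.

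**Lemma 3.3.** *Each $X_h$ satisfies the hypothesis on square roots in Lemma 3.1. For general $p_1,\dots,p_m\in\mathcal E_0$, the same holds for the functions $|x-p_i|^2$ of $x\in\mathcal E_0$.*

*Proof.* The ellipsoids are not spheres. Hence there is a line with direction $\nu\ne0$, $\nu\cdot\nu=0$, that meets $\mathcal E_0$ and $\mathcal E_h$ transversally at distinct points $p$ and $x$.

The function $|x-p|^2$ on $\mathcal E_0\times\mathcal E_h$ vanishes at this pair. Both of its partial differentials are non-zero there, because $\nu^\perp$ contains $\nu$ while the two tangent spaces do not. So the function has a simple zero along a divisor that dominates both factors.

On the corresponding divisor of $X_h$, one squared length has order one and all the others have order zero. The same is true after fixing general receivers. $\square$

We use the theorem of Bolker and Roth [10] in the following form. Suppose both parts of $K_{m,n}$ affinely span $\mathbb R^d$, and the $m+n$ points impose $\varrho$ independent conditions on polynomials of degree at most two. Then the linear dependencies among the forms $R_e$ form a space of dimension
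$$(m-d-1)(n-d-1)+m+n-\varrho. \tag{2}$$
This space contains all the arrays $(\alpha_i\beta_j)$, where $\alpha$ and $\beta$ are affine dependencies of the two parts.

Table 1 splits the edges of certain graphs $K_{m,n}$ into two sets $B$ and $F$. Receivers are called $r_i$ and sources $s_j$. The set $B$ starts from the base graph, and nodes are added in the order shown. The entry $u:v_1v_2\cdots$ means that $u$ is joined to all nodes of the other kind already present, *except* $v_1,v_2,\dots$. In each case this joins $u$ to exactly $d$ nodes. The omitted edges form $F$, including the edge $r_1s_1$ in row 6.

**Table 1.** Rows 1–7 are used with $h>0$, and rows 8–10 with $h=0$.

| row | $d$ | $(m,n)$ | base | added nodes |
|---|---|---|---|---|
| 1 | 2 | $(4,5)$ | $K_{3,3}$ | $s_4:r_1$; $s_5:r_1$; $r_4:s_1s_2s_3$ |
| 2 | 2 | $(5,4)$ | $K_{3,3}$ | $s_4:r_1$; $r_4:s_1s_2$; $r_5:s_2s_3$ |
| 3 | 2 | $(m,3)$, $m\ge6$ | $K_{3,3}$ | $r_4:s_1$; $r_5:s_2$; $r_i:s_3$ for $i\ge6$ |
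| 4 | 3 | $(5,9)$ | $K_{4,6}$ | $s_7:r_1$; $s_8:r_1$; $s_9:r_1$; $r_5:s_1\cdots s_6$ |
| 5 | 3 | $(6,6)$ | $K_{4,6}$ | $r_5:s_1s_2s_3$; $r_6:s_4s_5s_6$ |
| 6 | 3 | $(m,5)$, $7\le m\le9$ | $K_{5,5}-r_1s_1$ | $r_6:s_2s_3$; $r_7:s_4s_5$; $r_8:s_1s_2$; $r_9:s_3s_4$ (stop at $r_m$) |
| 7 | 3 | $(m,4)$, $m\ge10$ | $K_{6,4}$ | $r_7:s_1$; $r_8:s_2$; $r_9:s_3$; $r_i:s_4$ for $i\ge10$ |
| 8 | 2 | $(5,3)$ | $K_{2,3}$ | $r_3:s_1$; $r_4:s_2$; $r_5:s_3$ |
| 9 | 2 | $(5,5)$ | $K_{2,3}$ | $r_3:s_1$; $s_4:r_1$; $r_4:s_2s_3$; $s_5:r_2r_3$; $r_5:s_1s_2s_4$ |
| 10 | 3 | $(6,8)$ | $K_{4,5}$ | $s_6:r_1$; $r_5:s_1s_2s_3$; $s_7:r_2r_3$; $r_6:s_4s_5s_6s_7$; $s_8:r_4r_5r_6$ |

By inspection, $F$ has the following properties.

- In rows 1–7 it is a forest that meets every source.
- In row 8 it has exactly one edge at each source.
- In rows 9 and 10 it is a spanning tree.

In rows 1–7 we also have $|B|=d(m+n)-\mu$.

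**Lemma 3.4.** *In every row, the forms $R_e$, $e\in B$, are independent at a general point of $X_h$.*

*Proof.* Adding a node joined to $d$ nodes in general position preserves independence. So only the bases need checking, and $K_{2,3}$ is itself obtained in this way from two isolated nodes.

A further general point of an ellipsoid imposes a new condition on a space of quadratic polynomials, unless all of them vanish on that ellipsoid. For $h>0$, the equation of $\mathcal E_h$ does not vanish at the receivers. It follows that $\varrho$ equals the number of nodes in each of the other bases.

By (2), the graphs $K_{3,3}$, $K_{4,6}$, $K_{6,4}$ and $K_{4,5}$ have no dependency. The graph $K_{5,5}$ has only the dependency $(\alpha_i\beta_j)$. It has no zero entry, so deleting an edge destroys it. $\square$

### 3.3. Local identifiability and the minimal problems

*Proof of Theorem 2.4, parts 1–3.* If $M<N$, then $t$ has constant rank less than $N$ near a generic point of $S$. The fibre through that point has positive dimension, which proves part 1.

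Assume $M\ge N$ and fix $h>0$. By (1) and $m,n\ge2$, we have $m\ge d+2$ and $(m-d-1)(n-d)\ge\mu$. For each such $m$, rows 1–7 cover the least such $n$.

Add the remaining sources one at a time, each with $d$ edges in $B$ and $m-d$ edges in $F$. Every component of $F$ contains a receiver, so the new edges of $F$ can be sent to distinct components as far as possible. Then $F$ still meets every source, and it is either a forest or a connected spanning subgraph.

The inequality $M\ge N$ says that $|F|\ge n+c-1$. So $F$ contains a forest $T$ with $n+c-1$ edges that meets every source. On the $m+n$ nodes, $T$ has $m-c+1$ components, and each contains a receiver.

Consider the numbers of receivers in these components, and the sizes of the $c$ groups. These are two lists of positive integers, each with sum $m$, with $m+1$ entries in total. They are therefore the degrees on the two sides of a bipartite tree with $m$ edges. Relabel the receivers according to the edges of this tree. Then $T$ becomes a spanning tree of the clock graph.

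By Lemmas 3.1, 3.3 and 3.4, $dt$ has rank $|B|+|T|=N$ at a general real point $z_0$ of $X_h$, with any offsets. This proves part 2.

Now let $M=N$. Write the receivers of $z_0$ as $A_0w_i$ and its sources as $A_hv_j$, with unit vectors $w_i$ and $v_j$. Expanding the squares gives Ivory's identity
$$|A_0w_i-A_hv_j|=|A_hw_i-A_0v_j| .$$
Let $z_1$ have receivers $A_hw_i$, sources $A_0v_j$, and the same offsets as $z_0$. It has the same data as $z_0$. It is not congruent to $z_0$, since its receivers are farther apart.

Because $dt$ is surjective at $z_0$, every configuration close to $z_1$ has the same data as some configuration close to $z_0$. This proves part 3. $\square$

## 4. The image of a TDOA map determines the sensors

### 4.1. Recovering the sensors from the asymptotes

We first recall why $d+2$ known sensors suffice (compare [2]).

**Lemma 4.1.** *Let $m\ge d+2$, let $(p_1,\dots,p_m,x)$ be generic, and let $\lambda_i=\pm|x-p_i|$. If $(\lambda_i+\kappa)^2=|x'-p_i|^2$ for all $i$, then $\kappa=0$ and $x'=x$.*

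*Proof.* Let $\alpha\ne0$ be an affine dependency of the $p_i$. The sum $\sum\alpha_i|y-p_i|^2$ does not depend on $y$. Comparing $y=x$ with $y=x'$ gives $\kappa\sum\alpha_i\lambda_i=0$. The square roots $\lambda_i$ are linearly independent as functions of $x$, so the sum is non-zero at a generic configuration. Hence $\kappa=0$, and $x'=x$ follows by trilateration. $\square$

**Theorem 4.2.** *Let $(p_1,\dots,p_m)$ and $(q_1,\dots,q_m)$ each be generic in $\mathbb R^d$. Fix $\delta\in\mathbb R^m$ and signs $\sigma_i$. Suppose that for each $x$ in a non-empty open subset of $\mathbb R^d$ there are $x'$ and $\theta$ with*
$$\bigl(\sigma_i|x-p_i|+\delta_i+\theta\bigr)^2=|x'-q_i|^2,\qquad i=1,\dots,m. \tag{3}$$
*Assume either (a) $m\ge d+2$, or (b) $m\ge d+1$ and $\theta$ is always $0$. Then the two tuples are congruent and all the $\delta_i$ are equal. In case (b), $\delta=0$.*

*Proof.* The complex variety $\{(x,\lambda):\lambda_i^2=|x-p_i|^2\}$ is irreducible. Consider its points for which
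$$(\lambda_i+\delta_i+\theta)^2=|x'-q_i|^2,\qquad i=1,\dots,m,$$
has a complex solution $(x',\theta)$, with $\theta=0$ in case (b). They form a constructible and Zariski dense set, which is therefore dense in the usual topology.

Fix a real unit vector $u$ and a sign vector $\varepsilon$, non-constant in case (a). Approximating the points $x=Ru$ with signs $\varepsilon$, we get a sequence of solutions with $R\to\infty$ and
$$\lambda_i=\varepsilon_i(R-u\cdot p_i)+o(1).$$

We claim that $\theta$ stays bounded. Only case (a) needs an argument. At least $d+2$ generic points do not lie on two parallel hyperplanes. So the $q_i$ have an affine dependency $\alpha$ with $\sum\alpha_i\varepsilon_i\ne0$. The identity $\sum\alpha_i(\lambda_i+\delta_i+\theta)^2=\sum\alpha_i|q_i|^2$ then reads
$$\theta\Bigl(2R\sum\alpha_i\varepsilon_i+O(1)\Bigr)=O(R),$$
which proves the claim. Pass to a subsequence along which $\theta\to\theta_0$.

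Expanding the equations now gives
$$\frac{|x'|^2-R^2}{2R}-\frac{x'}{R}\cdot q_i\ \longrightarrow\ \varepsilon_i(\delta_i+\theta_0)-u\cdot p_i .$$
The $q_i$ affinely span $\mathbb R^d$. Hence $x'/R$ converges to some $u'$, and the first term converges as well. The latter fact forces $u'\cdot u'=1$.

Let $\Phi\subset\mathbb R^m$ be defined by $\sum\varphi_i=0$ and, in case (a), also by $\sum\varepsilon_i\varphi_i=0$. Put $p(\varphi)=\sum\varphi_ip_i$ and $q(\varphi)=\sum\varphi_iq_i$. By genericity, both maps $\Phi\to\mathbb R^d$ are onto. Summing the limit relation against $\varphi$ gives
$$u'\cdot q(\varphi)=u\cdot p(\varphi)-\sum\varphi_i\varepsilon_i\delta_i\qquad\text{for all }\varphi\in\Phi. \tag{4}$$

Equation (4) is solvable for every unit vector $u$, and it determines $u'$. Thus $u'=Ou+g$, with $g$ real and $O$ a real invertible matrix. Since $|Ou+g|=1$ on the whole unit sphere, $g=0$ and $O$ is orthogonal. Consequently
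$$|p(\varphi)|=|q(\varphi)|,\qquad\sum\varphi_i\varepsilon_i\delta_i=0\qquad\text{for all }\varphi\in\Phi.$$

Given $i\ne j$, choose $\varepsilon$ with $\varepsilon_i=\varepsilon_j$ and take $\varphi=e_i-e_j$. We obtain $|p_i-p_j|=|q_i-q_j|$ and $\delta_i=\delta_j$. In case (b) we may also take $\varepsilon_i=-\varepsilon_j$, which gives $\delta_i=-\delta_j$. $\square$

### 4.2. Arbitrary networks

**Proposition 4.3.** *Let $G$ and $G-v$ be locally identifiable. Suppose that $v$ has at least $d+1$ neighbours, and at least $d+2$ if it is alone in its clock group. Let $z$ be generic and let $t(z')=t(z)$. Then the restrictions of $z$ and $z'$ to $v$ and its neighbours are congruent.*

*Proof.* Use normal forms based on nodes and a group of $G-v$. Let $\Psi$ be as in Lemma 2.6, and move only the position $x$ of $v$.

The data of $G-v$ do not change. Since $G-v$ is locally identifiable and $z'$ is generic, the restriction of $\Psi$ to $G-v$ stays constant.

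Let $q_i$ and $b_i'$ be the positions and offsets of the neighbours in $z'$. Let $x'$ and $b_v'$ be those of $v$ in the image under $\Psi$. Equality of the data at $v$ gives (3), with $\delta_i=b_i-b_i'$ and $\theta=b_v'-b_v$. Here $\sigma_i=1$ for outgoing edges and $\sigma_i=-1$ for incoming edges.

If $v$ shares its clock with another node, then $\theta$ is constant and can be absorbed into $\delta$. We then apply Theorem 4.2(b). Otherwise we apply Theorem 4.2(a) and Lemma 4.1. In both cases the neighbours are congruent, and the clock differences and edge lengths at $v$ agree. $\square$

*Proof of Theorem 2.5.* In a locally identifiable network with more than $d$ nodes, each node has degree at least $d$. It has degree at least $d+1$ if it is alone in its group, since otherwise it could move while the others stay fixed.

Apply this to $G-w$, where $w$ is a neighbour of $v$. It shows that every node $v$ satisfies the degree condition of Proposition 4.3. The edges at $v$ determine its generic first-order motion from that of its neighbours, so $G$ is locally identifiable.

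Let $z$ be generic and $t(z')=t(z)$. By Proposition 4.3, all edge lengths agree. The offsets agree up to a common shift, because $G$ is connected.

By Corollary 3.2, each $G-v$ is rigid. Tanigawa's theorem [11, Theorem 4.3] states that a graph with this property is globally rigid: its edge lengths determine generic positions up to isometry. Hence $z'$ is congruent to $z$. $\square$

**Corollary 4.4.** *Every $(d^2+3d+6)$-connected network in $\mathbb R^d$, and every $9$-connected network in the plane, is identifiable, whatever its orientation and clock groups.*

*Proof.* Every $(d^2+3d+5)$-connected graph contains a spanning tree and an edge-disjoint spanning subgraph that is rigid in $\mathbb R^d$ [12]. For $d=2$, being $8$-connected suffices [13]. Apply this and Corollary 3.2 to each $G-v$, and then use Theorem 2.5. $\square$

## 5. The calibration problem in the general case

*Proof of Theorem 2.4, part 4.* By part 2, the problem is locally identifiable both with and without the last source. Also $m\ge d+2$. Proposition 4.3, applied to that source, determines the receivers and their clocks up to congruence. Lemma 4.1 then determines every source and its emission time. $\square$

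**Proposition 5.1.** *Let $d\in\{2,3\}$, $m,n\ge2$, $c\in\{1,m\}$ and $M>N$. Then the calibration problem is identifiable, except possibly in the following cases and, for unsynchronized receivers, their transposes:*
$$(d,m,n)=(2,5,4)\ \text{synchronized};\qquad (d,m,n)=(2,5,6),\ (3,6,9)\ \text{unsynchronized}. \tag{5}$$

*Proof.* If $M\ge N$ holds for $(m,n-1)$, apply part 4.

Suppose instead that it holds for $(m-1,n)$. By (1), $n\ge d+1$, and $n\ge d+2$ if the receivers are unsynchronized. Proposition 4.3, applied to a receiver, determines the sources, their emission times and the clock of that receiver. The other receivers follow by trilateration if $c=1$, and by Lemma 4.1 if $c=m$.

Otherwise $(m,n)$ is a minimal pair for the inequality $M\ge N$. By (1), the minimal pairs are the following.

| | synchronized | unsynchronized (up to transposition) |
|---|---|---|
| $d=2$ | $(4,5),(5,4),(6,3)$ | $(4,8),(5,6)$ |
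| $d=3$ | $(5,9),(6,6),(7,5),(10,4)$ | $(5,13),(6,9),(7,7)$ |

All of them have $M=N$, except those in (5). $\square$

For unsynchronized receivers, exchanging sources with receivers and negating the offsets transposes the problem. So part 5 of Theorem 2.4 reduces to the three cases in (5).

**Remark 5.2.** Neither hypothesis on $d$ and $c$ in part 5 can simply be dropped.

In $\mathbb R^5$, ten synchronized receivers and ten sources give $M=100>N=95$. By (2), the forms $R_e$ have generic rank $84$, whereas rigidity requires $85$. The problem is not even locally identifiable.

In the plane, take three sources and eight receivers in groups of sizes seven and one. Then $M=24>N=23$. However, the isolated receiver is located only by three ranges with a common unknown offset. This is the problem of [1], which has two solutions on an open set.

## 6. The three special cases

Throughout this section we are in one of the cases (5). Put $k=n-1$. Then $m=d+3$ and $M=N+1$. The receivers and their clocks depend on $2k+1$ parameters up to congruence.

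### 6.1. The loads of a source

Let $P=(p_1,\dots,p_m)$ be distinct points that affinely span $\mathbb C^d$. A *signed source* is a pair $y=(x,\lambda)$ with $\lambda_i^2=|x-p_i|^2\ne0$ for all $i$. Signed sources form a smooth irreducible variety $\mathcal R_P$ of dimension $d$.

**Definition 6.1.** For $y\in\mathcal R_P$, put
$$\Omega(y)=\Bigl\{\omega\in\mathbb C^m:\ \sum\omega_i(x-p_i)=0,\ \sum\omega_i\lambda_i=0\Bigr\}.$$
The *load* of $\omega\in\Omega(y)$ is the covector
$$L_y(\omega)=\sum_i\omega_i\bigl((p_i-x)\cdot dp_i+\lambda_i\,db_i\bigr),$$
where $b_i$ is the offset of receiver $i$. We write $\Lambda(y)=L_y(\Omega(y))$.

The loads are exactly the combinations of the forms $J_e$ at the source in which its own position and clock cancel. We use three facts about them.

- The position part of $L_y(\omega)$ determines $\omega$, and $\dim\Lambda(y)\ge2$.
- Loads vanish on infinitesimal congruences, so they lie in a space $\mathcal L_P$ of dimension $2k+1$.
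- The dependencies among the forms $J_e$ of several sources correspond to the relations $\sum_jL_{y_j}(\omega^j)=0$.

### 6.2. Sources on an ellipsoid

Let $P$ be general on $\mathcal E_0$, and let $\Sigma\subset\mathcal R_P$ consist of the signed sources on $\mathcal E_0$. By Lemma 3.3, $\Sigma$ is irreducible. Let $\mathcal A$ be the two-dimensional space of affine dependencies of $P$, with basis $\alpha,\alpha'$.

**Lemma 6.2.** *There is a hyperplane $W\subset\mathcal L_P$ with the following properties.*

1. *For general $y_1,\dots,y_k\in\Sigma$, we have $W=\Lambda(y_1)\oplus\dots\oplus\Lambda(y_k)$, and each summand has dimension two.*
2. *For general $y\in\mathcal R_P$, we have $\dim\Lambda(y)=2$, and $\Lambda(y)\cap W$ is the line spanned by*
$$\rho(y)=L_y\bigl((\alpha'\cdot\lambda)\,\alpha-(\alpha\cdot\lambda)\,\alpha'\bigr).$$
3. *The vectors $\rho(y)$ span a space of dimension greater than $k$. The map $y\mapsto[\rho(y)]\in\mathbb P(W)$ is an immersion at general points.*

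*Proof.* See Subsection 6.4.

### 6.3. A differential obstruction to a second solution

We now let $P$ vary again. Let $\mathcal U$ be the set of signed configurations $(P,y_1,\dots,y_k,y)$, with $P$ as in Subsection 6.1, such that:

- all $n$ spaces $\Lambda$ have dimension two;
- the sum $W=\Lambda(y_1)+\dots+\Lambda(y_k)$ is direct;
- $\Lambda(y)\not\subset W$.

This is a Zariski open subset of a smooth irreducible variety. It is non-empty by Lemma 6.2.

On $\mathcal U$, let $\rho$ be a local generator of the line $\Lambda(y)\cap W$, and let $\pi_j:W\to\Lambda(y_j)$ be the projections. After choosing an area form on $\Lambda(y_j)$, define a one-form in the variable $y$ by
$$\eta_j(\xi)=\pi_j\rho\wedge\pi_j\partial_\xi\rho .$$
It measures the change in the direction of $\pi_j\rho$ when the last source moves. Other choices multiply $\eta_j$ by a non-zero factor.

**Proposition 6.3.** *If the problem is not identifiable, then*
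$$\eta_i\wedge\eta_j=0\quad\text{on }\mathcal U,\qquad 1\le i,j\le k. \tag{6}$$

**Proposition 6.4.** *The identity (6) is false.*

*Proofs.* See Subsection 6.4.

These two propositions show that the cases (5) are identifiable. With Proposition 5.1 and parts 1 and 3, this completes the proof of Theorem 2.4.

### 6.4. Proofs of the results

*Proof of Lemma 6.2.* The ellipsoid $\mathcal E_0$ has equation $Q(x)=x\cdot A^{-2}x-1=0$. Consider the velocity $\dot p_i=A^{-2}p_i$, $\dot b=0$, which is not an infinitesimal congruence. Let $W$ be its annihilator in $\mathcal L_P$. Using $\sum\omega_i(p_i-x)=0$, the value of $L_y(\omega)$ on this velocity is
$$\sum\omega_i(p_i-x)\cdot A^{-2}(p_i+x)=\sum\omega_i\bigl(Q(p_i)-Q(x)\bigr)=-Q(x)\sum\omega_i. \tag{7}$$

*Part 1.* By (7), $\Lambda(y)\subset W$ for $y\in\Sigma$. In rows 8–10 of Table 1, $F$ is a spanning tree of the relevant clock graph. By Lemmas 3.1, 3.3 and 3.4, all the forms $J_e$ of $k$ general sources in $\Sigma$ are independent. So the sum of their load spaces is direct. Each summand has dimension at least two and $\dim W=2k$, which gives part 1.

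*Part 2.* If $Q(x)\ne0$, then (7) shows that $L_y(\omega)\in W$ exactly when $\omega\in\mathcal A$. For general $y$, the condition $\omega\cdot\lambda=0$ cuts out of $\mathcal A$ the line displayed in the statement. This line has codimension at most one in $\Omega(y)$, so $\dim\Omega(y)=2$.

*Part 3.* For $\omega\in\mathcal A$, the position part of $L_y(\omega)$ is the image of $\omega\otimes(1,x)$ under the linear map
$$\mathcal A\otimes\mathbb C^{d+1}\to\mathbb C^{dm},\qquad \omega\otimes(\tau,x)\mapsto\bigl(\omega_i(\tau p_i-x)\bigr)_i .$$

This map is injective. Indeed, after a change of basis in $\mathcal A$, an element of its kernel has the form $\alpha\otimes(\tau,x)+\alpha'\otimes(0,x')$. Then $\alpha_i(\tau p_i-x)=\alpha_i'x'$ for all $i$. If $\tau\ne0$, all the $p_i$ with $\alpha_i\ne0$ lie on a line. There are at least $d+2$ of them, so this is impossible. Hence $\tau=0$, and the independence of $\alpha$ and $\alpha'$ gives $x=x'=0$.

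For fixed $x$, the sign changes of $\lambda$ span $\mathbb C^m$. The corresponding vectors $(\alpha'\cdot\lambda)\alpha-(\alpha\cdot\lambda)\alpha'$ therefore span $\mathcal A$. So the position parts of the $\rho(y)$ span a space of dimension $2d+2$. For $d=2$ this exceeds $k$, which is $3$ or $5$.

For $d=3$ we have $k=8$, and the receivers are unsynchronized. Replacing $\lambda$ by $-\lambda$ negates the position part of $\rho$ and preserves its clock part, which is non-zero. So the span has dimension at least $9$.

Finally, for general $y$ the position part of $\rho(y)$ gives the directions of the lines joining $x$ to the receivers. Thus $[\rho(y)]$ determines $x$. A generically finite map is an immersion at general points. $\square$

*Proof of Proposition 6.3.* Use normal forms based on the receivers. Let $z$ be generic, and let $z'$ be a non-congruent configuration with the same data. Take $\Psi$ as in Lemma 2.6, on a small connected neighbourhood of $z$.

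At a point of this neighbourhood and at its image under $\Psi$, the differential $dt$ has the same range. This range is a hyperplane in $\mathbb R^{mn}$. Write its normal vector as $(f_1,\dots,f_n)$, with one column $f_j\in\mathbb R^m$ for each source.

Let $F_j\subset\mathbb R^m$ be the plane of vectors $(\omega_i\lambda_i)_i$ with $\omega\in\Omega(y_j)$ real. Its orthogonal complement consists of the variations of the $j$-th column of data produced by moving source $j$ and its emission time. Define $F_j'$ in the same way at the image under $\Psi$.

Then $f_j\in F_j\cap F_j'$. Also $f_j\neq0$, because any $k$ of the load spaces are independent near a generic configuration.

Since $dt$ is injective on $S$ near $z'$, we have the following rule.

> If a variation of source $j$ changes its data in a direction orthogonal to $F_j'$, then $d\Psi$ maps it to a variation of source $j$ alone.

Suppose that $F_j=F_j'$ identically for some $j$. By the rule, the receivers of the second solution and their clocks stay fixed as source $j$ moves. Theorem 4.2(a) and Lemma 4.1 then make $z'$ congruent to $z$, a contradiction. By analyticity, $F_j\cap F_j'=\mathbb Rf_j$ for all $j$ on a dense open subset of the neighbourhood.

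On this subset, $(F_n+F_n')^\perp$ has dimension $m-3=d$. It contains $(1,\dots,1)$, the variation of the emission time. It therefore corresponds to a hyperplane $H\subset\mathbb R^d$ of velocities of the last source.

Follow an integral curve of a vector field with values in $H$. By the rule, only the last source moves, in both solutions. Hence $F_j$ and $F_j'$ stay fixed for each $j\le k$, and so does their intersection $\mathbb Rf_j$.

The vector $\pi_j\rho$ is proportional to the load corresponding to $f_j$. So all the forms $\eta_j$ vanish on the same hyperplane $H$. This proves (6) on a non-empty open set of real configurations. Such a set is Zariski dense in $\mathcal U$. $\square$

*Proof of Proposition 6.4.* Assume (6). Take $P$, $\Sigma$, $W$ and $\rho$ as in Lemma 6.2. The advantage of this position is that $W$ and $\rho$ do not depend on the first $k$ sources.

Choose $(y_1,\dots,y_k)\in\Sigma^k$ outside every proper subvariety defined over $\overline{\mathbb Q(P)}$. An algebraic condition over this field that holds for this tuple then holds for general tuples, and for all permutations of this one.

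**Step 1: a moving line.** No $\eta_j$ vanishes identically in $y$. Otherwise all of them would, by symmetry. Each $\pi_j\rho$ would then have constant direction, and the vectors $\rho(y)$ would span at most $k$ dimensions. This contradicts Lemma 6.2(3).

By (6), on a small open set $\mathcal V\subset\mathcal R_P$ the forms $\eta_j$ are non-zero and have a common kernel. Since $d\ge2$, we can choose a nowhere zero vector field $\xi$ in this kernel. Put $\rho'=\partial_\xi\rho$. Then
$$\pi_j\rho'=\kappa_j\,\pi_j\rho,\qquad \pi_j\rho\ne0,$$
for some functions $\kappa_j$.

By Lemma 6.2(3), we may assume that $\rho'$ is not proportional to $\rho$. So the $\kappa_j$ are not all equal. After shrinking $\mathcal V$ and renumbering, $\kappa_1\ne\kappa_2$ on $\mathcal V$.

Put $W'=\Lambda(y_3)\oplus\dots\oplus\Lambda(y_k)$, and work in $\mathbb P(W/W')\cong\mathbb P^3$. For $y\in\mathcal V$, the images of $\rho(y)$ and $\rho'(y)$ span a line $U(y)$.

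The projection $\pi_1$ has rank one on $U(y)$. If $U(y)$ were constant, $\pi_1\rho$ would have constant direction, contrary to $\eta_1\neq0$. So there are infinitely many lines $U(y)$.

**Step 2: a ruling.** Let $\Sigma^\circ$ be the dense open set of those $w\in\Sigma$ for which $W=\Lambda(w)\oplus\Lambda(y_2)\oplus W'$. Each such $w$ gives a line $\bar\Lambda(w)$ in $\mathbb P^3$.

Apply (6) to the sources $(w,y_2,\dots,y_k)$. The first form comes from the projection along $\Lambda(y_2)\oplus W'$, so it is a non-zero multiple of $\eta_1$. The second form comes from the projection along $\Lambda(w)\oplus W'$, and by (6) it also vanishes on $\xi$. This says that $U(y)$ meets $\bar\Lambda(w)$, for every $y\in\mathcal V$ and every $w\in\Sigma^\circ$.

By Lemma 6.2(1), three general lines $\bar\Lambda(w)$ are pairwise disjoint. Their common transversals form one ruling of a smooth quadric surface, and this ruling contains the infinitely many lines $U(y)$. A line that meets three lines of one ruling belongs to the other ruling. Therefore:

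> Any two of the lines $\bar\Lambda(w)$, $w\in\Sigma^\circ$, are equal or disjoint.

**Step 3: changing one sign.** Choose $i$ such that, for general $w\in\Sigma$, the coordinate $\omega_i$ is not identically zero on $\Omega(w)$. Let $w^*\in\Sigma$ be obtained from $w$ by replacing $\lambda_i$ with $-\lambda_i$. Then
$$\Omega(w)\cap\Omega(w^*)=\{\omega\in\Omega(w):\omega_i=0\}$$
has dimension one, and $L_w=L_{w^*}$ on it. The position part of a load determines $\omega$. So $\Lambda(w)$ and $\Lambda(w^*)$ are distinct planes with a non-zero intersection.

For general $w$, the lines $\bar\Lambda(w)$ and $\bar\Lambda(w^*)$ therefore meet. By Step 2 they coincide:
$$\Lambda(w^*)\subset\Lambda(w)+\Lambda(y_3)+\dots+\Lambda(y_k).$$

This inclusion holds for general $(w,y_3,\dots,y_k)$. For each $j\ge2$, apply it with $w=y_1$ and with the sources other than $y_1$ and $y_j$. It shows that $\pi_j$ vanishes on $\Lambda(y_1^*)$. Hence $\Lambda(y_1^*)=\Lambda(y_1)$, which is a contradiction. $\square$

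## 7. Impact on calibration from noisy data

As [1] stresses, a well-conditioned Jacobian does not guarantee a reliable estimate. A distant configuration, possibly with sources in the far field, may fit the data almost as well as the true one. At generic configurations of an identifiable network this does not happen.

**Proposition 7.1.** *Let $G$ be identifiable and let $z$ be generic. There are constants $C,r>0$, depending on $z$, with the following property. Every configuration $z'$ with $|t(z')-t(z)|\le r$ is congruent to a configuration within distance $C|t(z')-t(z)|$ of $z$.*

*Proof.* Identify $S$ with an open ball by a semialgebraic homeomorphism over $\mathbb Q$. The graph of $t$ is semialgebraic of dimension $N$, so its frontier has smaller dimension [15, Proposition 2.8.13]. Hence the limits of $t(z_j)$, along sequences with $z_j\to\infty$ in $S$, form a semialgebraic set over $\mathbb Q$ of dimension less than $N$.

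An identifiable network is locally identifiable, so $t(z)$ has transcendence degree $N$ and lies outside this set. Normal forms whose data tend to $t(z)$ therefore stay bounded. They can accumulate only at the finitely many normal forms of $z$, and $t$ is an immersion at each of these. $\square$

Suppose that the measurements are $t(z)+\epsilon$, with $\epsilon$ small. By the compactness just proved, a global least-squares estimate $\hat z$ exists. It satisfies $|t(\hat z)-t(z)|\le2|\epsilon|$. Up to congruence its error is thus at most $2C|\epsilon|$, with no prior bound on the size of the scene and no initial guess. Under independent Gaussian errors of equal variance, $\hat z$ is the maximum likelihood estimate.

In the minimal problems, by contrast, Theorem 2.4(3) gives an open set of configurations on which even exact data are ambiguous.

## 8. Conclusions and open problems

We have determined exactly when self-calibration from arrival times has a generically unique solution, in the plane and in space, for synchronized and for unsynchronized receivers. One measurement beyond the number of unknowns is necessary and sufficient. For any partial synchronization of the receivers one spare source suffices, and for arbitrary networks it suffices that every node be individually dispensable for local identifiability.

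Three questions are not settled here.

1. For $1<c<m$, Theorem 2.4 does not decide the range $0<M-N<m-d-1$. Remark 5.2 shows that this range contains non-identifiable problems.
2. Theorem 2.5 is a sufficient condition only, as the cases (5) show. We do not obtain a characterization of all identifiable networks. It is natural to ask whether ordinary global rigidity, together with local identifiability after the removal of any one *edge*, is enough.
3. Our uniqueness results concern generic configurations. An explicit description of the exceptional ones would be the counterpart, for unknown sensors, of the bifurcation curve in [1]. The confocal configurations of Section 3 are among them.
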